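\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LT}{(\Lambda T^{\ast}M)}
\newcommand{\at}{\mathrm{at}}

\begin{document}
\title{\bf A short proof of the molecular and maximal characterizations of the Hardy space of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.} On a complete connected Riemannian manifold with doubling measure, Auscher, McIntosh and Russ defined Hardy spaces of differential forms by tent spaces, by molecules and by a maximal function, and showed that the three coincide. We give a short self-contained proof of this theorem, including the embedding into $L^1$. A single stopping time argument produces atoms from either the area functional or the maximal function. No good-$\lambda$ inequality, holomorphic functional calculus or change of aperture is needed.}

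\medskip
\noindent{\small{\bf AMS numbers:} Primary: 42B30. Secondary: 58J35, 47A60.}

\tableofcontents

\section{Introduction and main results}

Since the work of Fefferman and Stein \cite{FS}, Coifman \cite{Co} and Latter \cite{La}, the space $H^1(\R^n)$ has had three standard descriptions: by area integrals, by maximal functions and by atoms. The tent spaces of Coifman, Meyer and Stein \cite{CMS} lead from the first to the third, and remain available on spaces of homogeneous type \cite{Ru}. Auscher, McIntosh and Russ \cite{AMR} used them to build Hardy spaces of differential forms on Riemannian manifolds, with a view to the Riesz transform. The difficulty in that setting is that no pointwise bound on the heat kernel is available.

Here is the framework. Let $M$ be a complete connected Riemannian manifold with distance $\rho$ and measure $\mu$, and write $V(x,r)=\mu(B(x,r))$. Throughout, we assume that $\mu$ is doubling, and we fix $\kappa>0$ such that
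\begin{equation}\label{D}
V(x,\theta r)\le C\theta^{\kappa}V(x,r)\qquad(x\in M,\ r>0,\ \theta\ge1).
\end{equation}
Let $D=d+d^{\ast}$ be the Hodge--Dirac operator and $\Delta=D^2$. We prove the main theorem of \cite{AMR}, whose three spaces are defined in Section \ref{def}.

\begin{theo}\label{main}
Assume (\ref{D}). For every integer $N>\kappa/2$,
\[
H^1\LT=H^1_{mol,N}\LT=H^1_{max}\LT,
\]
with equivalent norms. These spaces do not depend on the auxiliary functions and parameters in their definitions. The two outer spaces, which are abstract completions, embed injectively into $L^1\LT$.
\end{theo}

\begin{cor}\label{riesz}
Assume (\ref{D}). The Riesz transform $D\Delta^{-1/2}$ is bounded on $H^1\LT$, and hence from $H^1\LT$ to $L^1\LT$.
\end{cor}

The proof in \cite{AMR}, written for $N>\kappa/2+1$, has three parts. Off-diagonal estimates for the holomorphic functional calculus give a mapping theorem on tent spaces, which shows that $H^1$ is well defined. Molecules are then estimated region by region. Finally, the maximal characterization goes through a second maximal function involving time derivatives, changes of aperture, local Caccioppoli inequalities and a good-$\lambda$ inequality. The embedding into $L^1$ contained a gap. It was filled by Auscher, McIntosh and Morris \cite{AMM}, who added reproducing formulas adapted to finite propagation speed to the theory of \cite{AMR}, and obtained compactly supported atoms and the range $N>\kappa/2$.

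We compare every norm directly with an atomic norm. Let $G$ be either the area functional or the maximal function of a form $f$, and let $F=tDe^{-t^2\Delta}f$. In both cases, for a small $\delta>0$,
\begin{equation}\label{idea}
\iint_{\rho(y,\{G\le\lambda\})<\delta t}|F(y,t)|^2\,dy\frac{dt}{t}\le C\int_M\min(G,\lambda)^2\,dx\qquad(\lambda>0),
\end{equation}
and this inequality alone yields an atomic decomposition with coefficients bounded by $\|G\|_1$. For the maximal function, (\ref{idea}) comes from differentiating $\|\zeta e^{-t^2\Delta}f\|_2^2$ for one global cutoff $\zeta$. The error term meets each narrow cone in a bounded range of scales, so no boundary term or covering argument on $M$ is needed to estimate it. In the opposite direction, a telescoping sum reduces molecules to atoms, and one tail estimate for atoms serves for both functionals.

Several ingredients are borrowed. Integration by parts over sawtooth regions is due to Fefferman and Stein \cite{FS}. The closest antecedent of our Lemma \ref{energy} is its adaptation to heat semigroups and $L^2$ averages by Hofmann and Mayboroda \cite[Section 6]{HM}; see \cite{LLSY,CLY} for recent versions for scalar Poisson semigroups. Lemma \ref{area} is the nearest point argument of Amenta and Kemppainen \cite{AK}, who trace it to \cite{CMS}, and Proposition \ref{stop} follows the stopping time scheme of those two papers. Going directly from a maximal function to atoms is an idea of Calder\'on \cite{Ca}, carried out under Gaussian bounds by Song and Yan \cite{SY}. Lemma \ref{OD} combines the method of \cite{CGT} with Jackson's approximation theorem. The use of finite propagation speed to build atoms is found in \cite{HLMMY,MMV,AMM}, and Lemma \ref{tele} is an operator analogue of the classical splitting of a molecule into atoms \cite{CW}. The idea behind the injectivity argument in Section \ref{completion} is that of \cite{AMM}. Our contribution is the shorter route through these ideas. No result on Hardy or tent spaces is assumed.

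Section \ref{def} gives the definitions, Section \ref{off} the off-diagonal estimate and Section \ref{tent} the stopping time argument. The first equality of Theorem \ref{main} and Corollary \ref{riesz} are proved in Section \ref{mol}, and the second equality in Section \ref{max}.

\medskip
\noindent{\bf Notation:} We write $L^p$ for $L^p\LT$, and similarly for other spaces, $dx$ for $d\mu(x)$, and $V(B)$ for $\mu(B)$. The integer $\beta=[\kappa/2]+1$ is the smallest one above $\kappa/2$, and $N\ge\beta$ is fixed. Constants $C$ may depend on $M$ and on the fixed auxiliary functions and parameters. The sign $\sim$ means comparable up to such constants.

\section{Preliminaries and definition of the Hardy spaces}\label{def}

\subsection{Standard facts}

We use the spectral theorem and the following classical facts.
\begin{itemize}
\item[(F1)] $D$ is essentially self-adjoint on smooth compactly supported forms \cite{Ch}. Multiplication by a bounded real Lipschitz function $\eta$ preserves its domain, and $|D(\eta u)-\eta Du|\le|d\eta|\,|u|$ almost everywhere.
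\item[(F2)] By ellipticity, a form in the domain of every power of $D$ is smooth, and the spectrum of $D$ is discrete if $M$ is compact.
\item[(F3)] The Hardy--Littlewood maximal operator $\mathcal M$ is of weak type $(1,1)$ \cite{CW}. By Kolmogorov's inequality, $\int_B\mathcal M(|a|^2)^{1/2}\le CV(B)^{1/2}\|a\|_2$ for every ball $B$.
\item[(F4)] Closed balls are compact (Hopf--Rinow), and $M$ is compact if $\mu(M)<\infty$.
\end{itemize}
For the last assertion, note that $V(x_0,R)\le CV(x,R)\le C\mu(M\setminus B(x_0,R))$ if $\rho(x,x_0)=2R$. When $\mu(M)<\infty$, this fails for large $R$.

\subsection{Quadratic functionals}

Let $H^2=\overline{\mathcal R(D)}\subset L^2$, and let $\HH$ be the space of forms $F(y,t)=F_t(y)$ that are square integrable on $M\times(0,\infty)$ for $dy\,dt/t$. For $\sigma,\tau>0$, let $\Psi_{\sigma,\tau}$ consist of the functions $\psi$ on $\R$ that vanish at $0$, are smooth elsewhere, and satisfy
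\[
|z^j\psi^{(j)}(z)|\le C_j\min(|z|^{\sigma},|z|^{-\tau})\qquad(j\ge0,\ z\ne0).
\]
By Cauchy's estimates, this class contains the restrictions to $\R$ of the holomorphic functions in the class of the same name in \cite{AMR}. We call $\psi$ \emph{nondegenerate} if it vanishes identically on neither half-line. The operators
\[
(\Q_\psi f)_t=\psi(tD)f,\qquad \Sy_\psi F=\int_0^\infty\psi(tD)F_t\,\frac{dt}{t}
\]
are bounded from $L^2$ to $\HH$ and from $\HH$ to $H^2$ respectively.

If $\psi$ is nondegenerate, multiply $\overline\psi$ by a suitable nonnegative function in $C_0^\infty(\R\setminus\{0\})$ to get $\widetilde\psi$ with $\int_0^\infty(\psi\widetilde\psi)(\pm t)\,dt/t=1$. Then $\widetilde\psi$ lies in every $\Psi_{\sigma,\tau}$, and
\begin{equation}\label{calderon}
f=\Sy_{\widetilde\psi}\Q_\psi f=\Sy_\psi\Q_{\widetilde\psi}f\qquad(f\in H^2).
\end{equation}

For $\gamma>0$, set $\Gamma_\gamma(x)=\{(y,t);\ \rho(x,y)<\gamma t\}$ and
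\[
\A_\gamma F(x)=\Big(\iint_{\Gamma_\gamma(x)}|F(y,t)|^2\frac{dy}{V(y,t)}\frac{dt}{t}\Big)^{1/2},\qquad \|F\|_{T^{1,2}}=\|\A_1F\|_1 .
\]
By (\ref{D}), using $V(x,t)$ here, as in \cite{AMR}, gives a pointwise comparable functional. Fubini's theorem and (\ref{D}) show that
\begin{equation}\label{fubini}
\|\A_\gamma F\|_2\sim\|F\|_{\HH}.
\end{equation}

\subsection{The three spaces}

\noindent{\bf Tent spaces.} Take nondegenerate $\varphi\in\Psi_{\beta,2}$ and $\psi\in\Psi_{1,\beta+1}$. For $f\in H^2$, consider the two quantities
\begin{equation}\label{norms}
\|f\|_\varphi=\inf\{\|F\|_{T^{1,2}};\ F\in\HH,\ \Sy_\varphi F=f\}\qquad\text{and}\qquad\|\Q_\psi f\|_{T^{1,2}}.
\end{equation}
The space $H^1$ is the completion, for either quantity, of the set on which it is finite. Both descriptions are used in \cite{AMR}, and we shall prove that they agree.

\medskip
\noindent{\bf Molecules.} Let $B$ be a ball of radius $r$. A smooth nonnegative partition of unity $(\chi_k)_{k\ge0}$ is \emph{adapted} to $B$ if $\operatorname{supp}\chi_0\subset4B$, $\operatorname{supp}\chi_k\subset2^{k+2}B\setminus2^{k-1}B$ for $k\ge1$, and $|d\chi_k|\le C(2^kr)^{-1}$. Here $C$ is fixed so large that every ball has one. An \emph{$N$-molecule} is a form $a=D^Nb$ such that, for some such $B$ and $(\chi_k)$,
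\begin{equation}\label{molecule}
\|\chi_ka\|_2\le2^{-k}V(2^kB)^{-1/2},\qquad\|\chi_kb\|_2\le2^{-k}r^NV(2^kB)^{-1/2}\qquad(k\ge0).
\end{equation}
Molecules are uniformly bounded in $L^1$. The space $H^1_{mol,N}\subset L^1$ consists of the sums $\sum\lambda_ja_j$, with $(\lambda_j)\in\ell^1$ and $N$-molecules $a_j$. Its norm is the infimum of $\sum|\lambda_j|$.

\medskip
\noindent{\bf The maximal function.} Fix any $\alpha>0$ and $0<c<1$. Define
\[
\mathcal NU(x)=\sup_{(y,t)\in\Gamma_\alpha(x)}\Big(\frac1{tV(y,t)}\int_{(1-c)t}^{(1+c)t}\!\int_{B(y,ct)}|U(z,s)|^2\,dz\,ds\Big)^{1/2},
\]
and $f^{\ast}=\mathcal Nu$, where $u_t=e^{-t^2\Delta}f$. The space $H^1_{max}$ is the completion of $\{f\in\mathcal R(D);\ f^{\ast}\in L^1\}$ for the norm $\|f^{\ast}\|_1$.

\section{Off-diagonal $L^2$-estimates for functions of $D$}\label{off}

\begin{lem}\label{OD}
Let $m$ be bounded and continuous on $\R$, and let $E,E'\subset M$ be measurable sets with $R=\rho(E,E')>0$.
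\begin{itemize}
\item[$(a)$] If $\operatorname{supp}\widehat m\subset(-R,R)$, then $\one_Em(D)\one_{E'}=0$.
\item[$(b)$] If $m\in C^{n-1}(\R)$ and $m^{(n-1)}$ is Lipschitz, then $\|\one_Em(tD)\one_{E'}\|_{L^2\to L^2}\le C(t/R)^n$ for all $t>0$, where $C$ depends only on $m$ and $n$.
\end{itemize}
\end{lem}

Assertion $(b)$ applies to Schwartz functions for every $n$. It also applies to $m\in\Psi_{n,\tau}$, since then $m^{(j)}$ tends to $0$ at the origin for $j<n$ and $m^{(n)}$ is bounded.

\begin{proof}
$(a)$ We first recall why $e^{isD}$ has finite propagation speed \cite{Ch}. Let $\lambda>0$, $w=\exp(\lambda\min(\rho(\cdot,E'),R))$ and $v=e^{isD}f$, with $f$ in the domain of $D$. By (F1),
\[
\Big|\frac d{ds}\langle wv,v\rangle\Big|=|\langle wDv-D(wv),v\rangle|\le\lambda\langle wv,v\rangle.
\]
Hence $\int w|e^{isD}f|^2\le e^{\lambda|s|}\int w|f|^2$, and this extends to all $f\in L^2$. Taking $f$ supported in $E'$ and letting $\lambda\to\infty$ gives $\one_Ee^{isD}\one_{E'}=0$ for $|s|<R$.

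Fourier inversion now gives $(a)$ when $m$ is a Schwartz function. In general, $m=m\ast K$ for some $K$ with $\widehat K\in C_0^\infty(-R,R)$. Thus $m(D)=\int m(s)K(D-s)\,ds$ weakly, and the Schwartz case applies to each $K(\cdot-s)$.

$(b)$ Fix $K$ with $\widehat K\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and set $m_1(z)=\int m(tz-ts/R)K(s)\,ds$. Since $\int K=1$ and the higher moments of $K$ vanish, Taylor's formula gives $|m(tz)-m_1(z)|\le C(t/R)^n$ on $\R$. Moreover, $\one_Em_1(D)\one_{E'}=0$ by $(a)$.
\end{proof}

We fix for later use a Schwartz function $\Phi$ such that
\begin{equation}\label{Phi}
1-\Phi(z)=z^N\Theta(z),\qquad\Theta\text{ smooth},\qquad\operatorname{supp}\widehat\Phi\cup\operatorname{supp}\widehat\Theta\subset(-1,1).
\end{equation}
For instance, take $\Phi=1-(1-\Phi_1)^N$ with $\widehat{\Phi_1}\in C_0^\infty(-1/N,1/N)$ and $\Phi_1(0)=1$. The support of $\widehat\Theta$ is given by the Paley--Wiener theorem.

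\section{A decomposition in tent spaces}\label{tent}

A \emph{box} with base $B=B(x,r)$ is the set $B\times(0,r)$. If $M$ is compact, we also count $M\times(0,\infty)$ as a box, with base $M$. We use the convention $\rho(y,\emptyset)=\infty$.

\begin{defi}
Let $F\in\HH$, and let $G:M\to[0,\infty]$ be lower semicontinuous. We say that $G$ \emph{controls} $F$ if (\ref{idea}) holds for all $\lambda>0$, with some fixed $C$ and $\delta\in(0,1)$.
\end{defi}

The functions $\A_1F$ and $f^{\ast}$ are lower semicontinuous, because the condition $(y,t)\in\Gamma_\gamma(x)$ is open in $x$. To check (\ref{idea}), we may assume that the closed set $E=\{G\le\lambda\}$ is nonempty. Each $x\in M$ then has a nearest point $\bar x\in E$, and, since $\bar x=x$ on $E$,
\begin{equation}\label{nearest}
G(\bar x)\le\min(G(x),\lambda).
\end{equation}

\begin{lem}\label{area}
For every $F\in\HH$, the function $G=\A_1F$ controls $F$, with $\delta=1/3$.
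\end{lem}

\begin{proof}
Let $\Omega=\{(y,t);\ \rho(y,E)<\delta t\}$. If $(y,t)\in\Omega\cap\Gamma_\delta(x)$, then $\rho(x,\bar x)<2\delta t$, so $\rho(y,\bar x)<t$. Thus $\A_\delta(\one_\Omega F)(x)\le G(\bar x)$. Square, integrate, and use (\ref{fubini}) and (\ref{nearest}).
\end{proof}

\begin{pro}\label{stop}
If $G\in L^1(M)$ controls $F$, then $F=\sum_iF_i$ in $\HH$, where each $F_i$ is supported in a box with base $B_i$, and
\[
\sum_iV(B_i)^{1/2}\|F_i\|_{\HH}\le C\|G\|_1.
\]
The constant depends only on those in (\ref{D}) and (\ref{idea}).
\end{pro}

\begin{proof}
For $k\in\Z$, set
\[
O_k=\{G>2^k\},\quad d_k=\rho(\cdot,M\setminus O_k),\quad\Omega_k=\{(y,t);\ d_k(y)<\delta t\},\quad I_k=\int_M\min(G,2^k)^2.
\]
Then $\mu(O_k)\le4^{-k}I_k$. Also $\sum_k2^{-k}I_k\le4\|G\|_1$, as one sees by summing two geometric series under the integral. The sets $\Omega_k$ increase to $M\times(0,\infty)$, and $\|\one_{\Omega_k}F\|_{\HH}^2\le CI_k\to0$ as $k\to-\infty$. So $F=\sum_k\one_{T_k}F$, with the disjoint sets $T_k=\Omega_{k+1}\setminus\Omega_k$.

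We claim that $T_k$ is covered by countably many boxes whose bases satisfy $\sum_jV(B_{k,j})\le C\mu(O_k)$. If $O_k=M$, then $M$ is compact by (F4) and one box suffices. Otherwise, take a maximal disjoint family of balls $B(x_j,d_k(x_j)/4)$ with $x_j\in O_k$. It is countable, and these balls lie in $O_k$. If $(y,t)\in T_k$, then $d_k(y)\ge\delta t>0$, so by maximality there is $j$ with
\[
4\rho(y,x_j)<d_k(y)+d_k(x_j)\le2d_k(x_j)+\rho(y,x_j).
\]
Hence $\rho(y,x_j)<d_k(x_j)$ and $\delta t\le d_k(y)<2d_k(x_j)$. The claim follows from (\ref{D}), with $B_{k,j}=B(x_j,2d_k(x_j)/\delta)$.

Split $T_k$ into disjoint measurable sets $T_{k,j}$ contained in these boxes. By the Cauchy--Schwarz inequality and (\ref{idea}),
\[
\sum_jV(B_{k,j})^{1/2}\|\one_{T_{k,j}}F\|_{\HH}\le C\mu(O_k)^{1/2}I_{k+1}^{1/2}\le C2^{-k}I_{k+1}.
\]
It remains to sum over $k$.
\end{proof}

\section{Atoms and molecules}\label{mol}

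An \emph{atom} for a ball $B$ of radius $r$ is a form $a=D^Nb$ with
\[
\operatorname{supp}b\subset B,\qquad\|a\|_2\le V(B)^{-1/2},\qquad\|b\|_2\le r^NV(B)^{-1/2}.
\]
It is an $N$-molecule, and $\|a\|_1\le1$. For $f\in H^2$, let $\|f\|_{\at}\in[0,\infty]$ be the infimum of $\sum|\lambda_j|$ over all series $\sum\lambda_ja_j$ of atoms for which \emph{some subsequence} of the partial sums tends to $f$ in $L^2$. When $(\lambda_j)\in\ell^1$, such a series also converges to $f$ in $L^1$. Hence $\|f\|_1\le\|f\|_{\at}$, and finite sums of atoms are dense in the normed space
\[
X=\{f\in H^2;\ \|f\|_{\at}<\infty\}.
\]
Allowing subsequences makes the following property immediate:
\begin{equation}\label{subadd}
f=\sum_if_i\ \text{ in }L^2\quad\Longrightarrow\quad\|f\|_{\at}\le\sum_i\|f_i\|_{\at}.
\end{equation}
Indeed, choose a series for each $f_i$. At stage $n$, list enough further terms from the first $n$ series to approximate each of $f_1,\dots,f_n$ within $n^{-2}$ in $L^2$.

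We shall also use that $a=D^Nb$ can be written $a=D^\beta b'$ with $b'=D^{N-\beta}b$. Here $\operatorname{supp}b'\subset\operatorname{supp}b$ and, by the spectral theorem and H\"older's inequality,
\begin{equation}\label{holder}
\|b'\|_2\le\|b\|_2^{\beta/N}\|a\|_2^{1-\beta/N}.
\end{equation}

\subsection{Decomposition into atoms}

\begin{lem}\label{tele}
Let $a=D^\beta b$ with $a,b\in L^2$, and let $B$ be any ball, of radius $r$. Then
\[
\|a\|_{\at}\le CV(B)^{1/2}\big(\|a\|_2+r^{-\beta}\|b\|_2\big)+C\sum_{k\ge0}V(2^kB)^{1/2}\|\one_{M\setminus2^kB}\,a\|_2.
\]
\end{lem}

\begin{proof}
With $\Phi$ and $\Theta$ as in (\ref{Phi}), put $r_k=2^kr$, $a_k=\one_{2^kB}\,a$ and
\[
f_k=(I-\Phi(r_kD))a_k=(r_kD)^N\Theta(r_kD)a_k.
\]
Since $a_k\to a$ and $\|\Phi(r_kD)a\|_2\le Cr_k^{-\beta}\|b\|_2$, we have $a=f_0+\sum_{k\ge0}(f_{k+1}-f_k)$ in $L^2$. The function $(1+|z|^N)\Theta$ is bounded, so Lemma \ref{OD}$(a)$ shows that $f_0$ is $CV(B)^{1/2}\|a\|_2$ times an atom for $4B$.

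Next, $f_{k+1}-f_k=(r_kD)^Ng_k$, where
\[
g_k=2^N\Theta(2r_kD)a_{k+1}-\Theta(r_kD)a_k
\]
is supported in $2^{k+3}B$. The function $\Xi(z)=2^N\Theta(2z)-\Theta(z)=z^{-N}(\Phi(z)-\Phi(2z))$ is a Schwartz function, and
\[
g_k=\Xi(r_kD)D^\beta b-2^N\Theta(2r_kD)(a-a_{k+1})+\Theta(r_kD)(a-a_k).
\]
By the spectral theorem,
\[
\|g_k\|_2+\|(r_kD)^Ng_k\|_2\le C\tau_k,\qquad\text{where }\tau_k=r_k^{-\beta}\|b\|_2+\|\one_{M\setminus2^kB}\,a\|_2.
\]
So $f_{k+1}-f_k$ is $CV(2^kB)^{1/2}\tau_k$ times an atom for $2^{k+3}B$. Finally, $\sum_k2^{-k\beta}V(2^kB)^{1/2}\le CV(B)^{1/2}$ because $\beta>\kappa/2$.
\end{proof}

\begin{cor}\label{synth}
\begin{itemize}
\item[$(a)$] Every $N$-molecule $a$ satisfies $\|a\|_{\at}\le C$.
\item[$(b)$] If $\varphi\in\Psi_{\beta,2}$ and $G$ controls $F$, then $\|\Sy_\varphi F\|_{\at}\le C\|G\|_1$.
\end{itemize}
\end{cor}

\begin{proof}
$(a)$ Summing (\ref{molecule}) gives $\|a\|_2+r^{-N}\|b\|_2\le4V(B)^{-1/2}$ and $\|\one_{M\setminus2^kB}\,a\|_2\le C2^{-k}V(2^kB)^{-1/2}$. Apply (\ref{holder}) and Lemma \ref{tele}.

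$(b)$ By Proposition \ref{stop} and (\ref{subadd}), it suffices to show that $a=\Sy_\varphi F$ satisfies $\|a\|_{\at}\le CV(B)^{1/2}\|F\|_{\HH}$ when $F$ is supported in a box with base $B$. We know that $\|a\|_2\le C\|F\|_{\HH}$.

If the box is $M\times(0,\infty)$, this is enough: $M$ is then a ball, and $D^N$ has a bounded inverse on $H^2$ by (F2). If the box is $B\times(0,r)$, write $\varphi(z)=z^\beta\varphi_0(z)$ with $\varphi_0$ bounded. Then $a=D^\beta b$, where
\[
b=\int_0^rt^\beta\varphi_0(tD)F_t\,\frac{dt}t,\qquad\|b\|_2\le Cr^\beta\|F\|_{\HH}.
\]
For $k\ge1$, Lemma \ref{OD}$(b)$ gives
\[
\|\one_{M\setminus2^kB}\,a\|_2\le C\int_0^r\Big(\frac t{2^kr}\Big)^{\beta}\|F_t\|_2\,\frac{dt}t\le C2^{-k\beta}\|F\|_{\HH}.
\]
Lemma \ref{tele} concludes the proof.
\end{proof}

\subsection{The area functional of an atom}

The next lemma includes the heat semigroup itself, which will be needed in Section \ref{max}.

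\begin{lem}\label{tail}
Let $m\in\Psi_{1,\beta+1}$ or $m(z)=e^{-z^2}$, and let $\gamma>0$. If $a$ is an atom for $B$ and $U_t=m(tD)a$, then $\int_{M\setminus4B}\A_\gamma U\le C$.
\end{lem}

\begin{proof}
By (\ref{holder}), we may write $a=D^\beta b$ with $b$ supported in $B$ and $\|b\|_2\le r^\beta V(B)^{-1/2}$. Then $U_t=t^{-\beta}g(tD)b$, where $g(z)=z^\beta m(z)$ belongs to $\Psi_{\beta+1,1}$ or to the Schwartz class. Let $k\ge0$ and $R=2^kr$. Since $g$ is bounded and Lemma \ref{OD}$(b)$ applies with $n=\beta+1$,
\[
\|U_t\|_2\le Ct^{-\beta}\|b\|_2,\qquad\|\one_{M\setminus2^{k+1}B}\,U_t\|_2\le CtR^{-\beta-1}\|b\|_2.
\]
If $x\notin2^{k+2}B$ and $(y,t)\in\Gamma_\gamma(x)$, then $t>R/\gamma$ or $y\notin2^{k+1}B$. So (\ref{fubini}) gives
\[
\int_{M\setminus2^{k+2}B}(\A_\gamma U)^2\le C\|b\|_2^2\Big(\int_{R/\gamma}^\infty t^{-2\beta}\frac{dt}t+\int_0^{R/\gamma}\frac{t^2}{R^{2\beta+2}}\frac{dt}t\Big)\le\frac{C4^{-k\beta}}{V(B)}.
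\]
By the Cauchy--Schwarz inequality, the integral of $\A_\gamma U$ over $2^{k+3}B\setminus2^{k+2}B$ is at most $C2^{-k(\beta-\kappa/2)}$, which is summable.
\end{proof}

For $\psi\in\Psi_{1,\beta+1}$, we also have $\int_{4B}\A_\gamma\Q_\psi a\le CV(B)^{1/2}\|a\|_2\le C$ by (\ref{fubini}). Therefore
\begin{equation}\label{atomarea}
\|\A_\gamma\Q_\psi a\|_1\le C\qquad\text{for every atom }a.
\end{equation}

\subsection{$H^1\LT=H^1_{mol,N}\LT$}\label{completion}

\begin{pro}\label{equiv}
Let $\varphi\in\Psi_{\beta,2}$ and $\psi\in\Psi_{1,\beta+1}$ be nondegenerate. For all $f\in H^2$,
\[
\|f\|_{\at}\sim\|\Q_\psi f\|_{T^{1,2}}\sim\|f\|_\varphi,
\]
where infinite values are allowed.
\end{pro}

\begin{proof}
For fixed $x$, truncating the cone shows that $f\mapsto\A_1\Q_\psi f(x)$ is a supremum of continuous seminorms on $L^2$. Hence $\A_1\Q_\psi f\le\sum|\lambda_j|\A_1\Q_\psi a_j$ for any series in the definition of $\|f\|_{\at}$, and (\ref{atomarea}) gives $\|\Q_\psi f\|_{T^{1,2}}\le C\|f\|_{\at}$. The same bound for $\widetilde\varphi$, with (\ref{calderon}), gives $\|f\|_\varphi\le C\|f\|_{\at}$.

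Conversely, Lemma \ref{area} and Corollary \ref{synth}$(b)$ show that $\|\Sy_\varphi F\|_{\at}\le C\|F\|_{T^{1,2}}$ for all $F\in\HH$, so $\|f\|_{\at}\le C\|f\|_\varphi$. Replacing $\varphi$ by $\widetilde\psi$ and taking $F=\Q_\psi f$ gives $\|f\|_{\at}\le C\|\Q_\psi f\|_{T^{1,2}}$.
\end{proof}

Thus $H^1$ is the completion of $X$, whichever quantity in (\ref{norms}) is used. The inclusion $X\subset L^1$ extends to a bounded map $J:H^1\to L^1$.

\medskip
\noindent{\bf $J$ is injective.} Let $(f_n)$ be a Cauchy sequence in $X$ that tends to $0$ in $L^1$. Take $\psi(z)=z\Phi(z)$, which is nondegenerate and belongs to $\Psi_{1,\beta+1}$. If $v\in L^2$ is supported in a ball, then $\overline\psi(tD)v$ is smooth by (F2) and compactly supported by Lemma \ref{OD}$(a)$, hence bounded. Therefore
\[
\langle\psi(tD)f_l,v\rangle=\langle f_l,\overline\psi(tD)v\rangle\longrightarrow0\qquad(l\to\infty).
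\]
So, for each $x$ and $t$, $\psi(tD)(f_n-f_l)$ tends weakly to $\psi(tD)f_n$ in $L^2(B(x,t),dy/V(y,t))$. Weak lower semicontinuity of the norm and Fatou's lemma, first in $t$ and then in $x$, give
\[
\|\Q_\psi f_n\|_{T^{1,2}}\le\liminf_{l\to\infty}\|\Q_\psi(f_n-f_l)\|_{T^{1,2}}.
\]
By Proposition \ref{equiv}, $f_n\to0$ in $X$.

\medskip
\noindent{\bf The range of $J$ is $H^1_{mol,N}$.} Any $g\in H^1$ is a sum $\sum g_n$ with $g_n\in X$ and $\sum\|g_n\|_{\at}\le C\|g\|_{H^1}$. Expanding each $g_n$ into atoms gives $\|Jg\|_{H^1_{mol,N}}\le C\|g\|_{H^1}$. Conversely, by Corollary \ref{synth}$(a)$, a series $\sum\lambda_ja_j$ of $N$-molecules with $(\lambda_j)\in\ell^1$ converges in $H^1$ to some $g$ with $\|g\|_{H^1}\le C\sum|\lambda_j|$, and $Jg$ is its sum in $L^1$. This proves the first equality in Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{riesz}]
On $H^2$, we have $\Q_\psi D\Delta^{-1/2}=\Q_{\psi\,\mathrm{sgn}}$. Multiplication by the sign function preserves $\Psi_{1,\beta+1}$ and nondegeneracy, so Proposition \ref{equiv} applies.
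\end{proof}

\section{The characterization by the maximal function}\label{max}

We show that $\|f^{\ast}\|_1\sim\|f\|_{\at}$ for all $f\in H^2$. This will finish the proof of Theorem \ref{main}. Indeed, $H^1_{max}$ is then the completion of $X\cap\mathcal R(D)$, which is dense in $X$ because it contains all finite sums of atoms.

\subsection{$H^1\LT\subset H^1_{max}\LT$}

For fixed $x$, the map $f\mapsto f^{\ast}(x)$ is a supremum of continuous seminorms on $L^2$. As in Proposition \ref{equiv}, it is therefore enough to bound $\|a^{\ast}\|_1$ for an atom $a$, associated with a ball $B$.

Let $\gamma=(\alpha+c)/(1-c)$. Each region of integration in the definition of $\mathcal NU(x)$ lies in $\Gamma_\gamma(x)$, so $\mathcal NU\le C\A_\gamma U$ by (\ref{D}). Lemma \ref{tail} thus gives $\int_{M\setminus4B}a^{\ast}\le C$.

On $4B$, write $e^{-z^2}=\psi(z)+\Phi(z)$, where $\psi\in\Psi_{1,\beta+1}$ since $\Phi(0)=1$. Let $(y,t)\in\Gamma_\alpha(x)$ and $s<2t$. By Lemma \ref{OD}$(a)$, the restriction of $\Phi(sD)a$ to $B(y,ct)$ depends only on the restriction of $a$ to $B(x,(\alpha+3)t)$. As the operators $\Phi(sD)$ are uniformly bounded on $L^2$, we obtain
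\[
a^{\ast}\le C\A_\gamma\Q_\psi a+C\mathcal M(|a|^2)^{1/2}.
\]
Hence $\int_{4B}a^{\ast}\le C$, by (\ref{atomarea}) and (F3).

\subsection{$H^1_{max}\LT\subset H^1\LT$}

\begin{lem}\label{energy}
Let $f\in L^2$ and $u_t=e^{-t^2\Delta}f$. Then $f^{\ast}$ controls $tDu$, with $\delta=c/6$.
\end{lem}

Since $tDu=\Q_\psi f$ with $\psi(z)=ze^{-z^2}$, this lemma, (\ref{calderon}) and Corollary \ref{synth}$(b)$ give the remaining inequality:
\[
\|f\|_{\at}=\|\Sy_{\widetilde\psi}(tDu)\|_{\at}\le C\|f^{\ast}\|_1\qquad(f\in H^2).
\]

\begin{proof}[Proof of Lemma \ref{energy}]
Suppose that $E=\{f^{\ast}\le\lambda\}$ is nonempty. Let $\varepsilon>0$ and $h=\rho(\cdot,E)+\varepsilon$. Fix a smooth function $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
\zeta(y,t)=\eta\Big(\frac{h(y)}{\delta t}\Big),\qquad W=\{(y,t);\ \delta t\le h(y)\le2\delta t\}.
\]
Then $\zeta(\cdot,t)=0$ for small $t$, and $|d\zeta|+|\partial_t\zeta|\le Ct^{-1}\one_W$. Using $\partial_tu=-2tD^2u$ and (F1), we get
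\begin{align*}
\frac d{dt}\|\zeta u\|_2^2&=2\int_M\zeta\,\partial_t\zeta\,|u|^2-4t\operatorname{Re}\langle Du,D(\zeta^2u)\rangle\\
&\le2\int_M|\partial_t\zeta|\,|u|^2-4t\|\zeta Du\|_2^2+8t\|\zeta Du\|_2\,\big\||d\zeta|\,u\big\|_2\\
&\le-2t\|\zeta Du\|_2^2+\frac Ct\int_M\one_W|u|^2.
\end{align*}
Integrate in $t$. The quantity $\|\zeta u\|_2^2$ starts at $0$ and stays nonnegative, so, by (\ref{fubini}),
\begin{equation}\label{caccio}
\iint_{h(y)\le\delta t}|tDu|^2\,dy\frac{dt}t\le C\iint_W|u|^2\,dy\frac{dt}t\le C\int_M\A_{\delta/2}(\one_Wu)^2\,dx.
\end{equation}

Fix $x\in M$, let $\bar x$ be a nearest point of $E$, and put $T=2h(x)/(5\delta)$. If $(y,t)\in W\cap\Gamma_{\delta/2}(x)$, then $\delta t/2<h(x)<5\delta t/2$, because $h$ is $1$-Lipschitz. Consequently,
\[
T<t<5T\qquad\text{and}\qquad\rho(y,\bar x)\le\rho(y,x)+h(x)<3\delta t=ct/2.
\]
Cover $[T,5T]$ by intervals $((1-c)s,(1+c)s)$ whose number depends only on $c$. The corresponding sets $B(\bar x,cs)\times((1-c)s,(1+c)s)$ cover $W\cap\Gamma_{\delta/2}(x)$. Each of them occurs in the definition of $f^{\ast}(\bar x)$, and on it $tV(y,t)\sim sV(\bar x,s)$. With (\ref{nearest}), this gives
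\[
\A_{\delta/2}(\one_Wu)(x)\le Cf^{\ast}(\bar x)\le C\min(f^{\ast}(x),\lambda).
\]
Insert this bound in (\ref{caccio}) and let $\varepsilon\downarrow0$. Monotone convergence yields (\ref{idea}), and the proof of Theorem \ref{main} is complete.
\end{proof}

\end{document}
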